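\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mT}{\mathcal T}
\newcommand{\mP}{\mathcal P}

\begin{document}

\title{\bf The Exact Exponent of Universal Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castro, Giusti, Heintz, Matera and Pardo proved that a procedure which
eliminates quantifiers, computes Zariski closures and computes parametric
greatest common divisors without branching cannot run in polynomial time,
whatever holomorphic data structure it uses.

We determine the exact exponent of this obstruction. For inputs of circuit
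size $L$, the smallest possible output size lies, in the worst case, between
$2^{L-O(\sqrt L)}$ and $2^L$, and the greatest common divisor computation
alone forces the lower bound. We also admit branchings. An elimination
procedure which may perform $b$ arbitrary equality tests on each instance
still needs output size $2^{L-O(\sqrt L+b)}$, whereas with $L$ tests linear
size suffices. With several free variables the optimal size is
$2^{\Theta(L^2)}$.
\end{abstract}

\tableofcontents

\section{Introduction. Basic notions.}

The solution of a parametric equation system may depend continuously on the
parameters without being a polynomial in them. Consider for example
$$U_2^2-U_1^3=0,\qquad U_1Y-U_2=0.$$
The parameters range over a cuspidal curve and the general solution is given
by $Y-U_2/U_1$. The quotient $U_2/U_1$ has a limit at the cusp. An algorithm
may either store this continuous function as an additional coordinate, or test
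whether $U_1$ vanishes and treat the cusp separately. We ask how many
coordinates a small system can force an algorithm to store, and how many tests
are needed to avoid this.

Arithmetic circuits give much shorter encodings of elimination polynomials
than coefficient lists do (see \cite{GHMMP}). The study of the limits of such
encodings began with \cite{HMPW} and \cite{GH}. These papers and
\cite[Theorem 3]{CGHMP} obtain lower bounds of type $2^{\Omega(L)}$ for inputs
of size $L$. They assume that the output code depends, at least up to finite
ambiguity, only on the input polynomials and not on the parameters which
describe them.

The main theorem of \cite{CGHMP}, its Theorem 4, derives this kind of
assumption from the tasks which a procedure performs. It concerns a procedure
$\mP$ with an arbitrary holomorphic output data structure and a monotone time
bound $\mT$, such that
\begin{itemize}
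\item[(1)] $\mP$ eliminates the quantifiers of a prenex existential formula;
\item[(2)] $\mP$ computes equations for the Zariski closure of a set given by
a quantifier--free formula;
\item[(3)] $\mP$ produces a branching--free algorithm for the generically
squarefree parametric greatest common divisor of a family of univariate
polynomials.
\end{itemize}
In each step an input of length $L$ yields an output of size at most $\mT(L)$.
The conclusion is that $\mT$ is not a polynomial. The proof gives
$\mT^3(L)\ge2^{\Omega(\sqrt L)}$, where $\mT^3:=\mT\circ\mT\circ\mT$.

The method was developed further in \cite{GHMS}, \cite{HKR12}, \cite{HKR13}
and \cite{Quiz}. In \cite{HKR12} one finds formulas of length $O(n^3)$ whose
elimination polynomials need robust circuits of size $\Omega(2^n)$. In the
model of \cite{HKR13}, at least one of two tasks, quantifier elimination or
the computation of greatest common divisors, is shown to be hard. Bounds of
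type $2^{\Omega(Ln)}$ for the interpolation of $n$--variate polynomials of
complexity $L$ appear in \cite{GHMS} and \cite{Quiz}. All these results
concern branching--free outputs. It was suggested in \cite{HMPW} that
efficient elimination would require very many branchings, but I know of no
earlier quantitative result of this kind for arbitrary data structures.

\subsection{Output size and branchings.}

We consider algorithms which split the parameter variety into $\kappa$
arbitrary cases and then perform at most $b$ equality tests on each instance.
The algorithms of \cite{CGHMP} have $\kappa=1$ and $b=0$. Let
$\mE_{\kappa,b}(L)$ be the output size which such algorithms need, in the
worst case, for elimination problems of nonscalar circuit size $L$. Let
$\mG_{\kappa,b}(L)$ be the corresponding quantity for task (3) alone. Precise
definitions are given in Section \ref{models}.

Our main result (Theorem \ref{main}) is the estimate
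$$2^{L-O(\kappa(\sqrt L+b))}\le\mE_{\kappa,b}(L)\le2^L.$$
The upper bound is that of the dense encoding. Thus no holomorphic data
structure improves even the constant in its exponent, and $o(L)$ tests per
instance do not change this. The order $L$ for the number of tests is optimal,
since $\mE_{1,L}(L)\le L$. We prove three further results.
\begin{itemize}
\item Tasks (1) and (2) are not needed. We have
$\mG_{1,0}(L)\ge2^{L-O(\sqrt L)}$, and $\mG_{1,b}(L)$ is superpolynomial
whenever $b=o(L)$ (Theorem \ref{gcd}).
\item In terms of the dimension of the parameter variety $S$ there is an exact
threshold. Linear size always suffices if $\kappa(b+1)>\dim S$, and
exponential size may be necessary if $\kappa(b+1)=\dim S$
(Proposition \ref{upper} and Theorem \ref{threshold}).
\item With several free variables the optimal size is $2^{\Theta(L^2)}$, which
is superpolynomial in the B\'ezout bound $2^L$ (Theorem \ref{several}).
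\end{itemize}
The upper bounds concern output size, not running time. The lower bounds apply
to both.

Like \cite{HMPW} and \cite{CGHMP}, we bound the size of a data structure by
the rank of the derivative of its decoding map at one code. The new
ingredients are a secant argument which survives tests, and parameter
varieties whose description uses a negligible part of the circuit. These
varieties are derived from Segre products of curves with projective spaces, a
classical source of normal rings which are not Cohen--Macaulay (see e.g.
\cite{SW}).

Section \ref{notions} fixes the model and Section \ref{local} develops the
lower bound method. Section \ref{paradigms} constructs the parameter
varieties, and Section \ref{complexity} contains the complexity results.

\section{Notions and notations.}\label{notions}

\subsection{Tools from algebraic and analytic geometry.}

All varieties are complex. Continuity and neighbourhoods refer to the
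Euclidean topology. The words open, closed and dense, applied to algebraic
varieties, refer to the Zariski topology. A map is \emph{constructible} if its
graph is. A constructible function on a variety is regular on a dense open
subset. We write $\nu:\widetilde Z\to Z$ for the normalization of an
irreducible variety $Z$. Logarithms are to the base 2.

\begin{lemma}\label{regular}
Let $f$ be a constructible function on a nonempty open subset of an
irreducible variety $Z$, and let $\widehat f\in\C(Z)$ agree with $f$ on a
dense open set. If $f$ is continuous at $s$, then $\widehat f$ is regular,
with value $f(s)$, at every point of $\nu^{-1}(s)$.
\end{lemma}

\begin{proof}
At such a point $\widehat f$ has the limit $f(s)$ along a dense open set.
Hence no polar divisor of $\widehat f$ passes through the point. Since
$\widetilde Z$ is normal, $\widehat f$ is regular there.
\end{proof}

We use the following standard facts about analytic germs (see \cite{Chirka}).
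Each equation lowers the dimension of an irreducible component by at most one.
A proper analytic subgerm of an irreducible germ is nowhere dense in it. The
tangent cone of a germ is an algebraic cone of the same dimension, and the
lowest homogeneous part of any function vanishing on the germ vanishes on this
cone.

\subsection{Problems, algorithms and complexity measures.}\label{models}

Let $U=(U_1,\dots,U_r)$ be parameters, $X$ a tuple of bound variables and $Y$
a free variable. Consider a formula
$$\Phi(U,Y):\qquad(\exists X)\ \bigwedge_iB_i(U,X,Y)=0,
\qquad B_i\in\Q[U,X,Y].$$
Let $V\subset\A^r\times\A^1$ be the closure of the set defined by $\Phi$, and
let $S\subset\A^r$ be the closure of the projection of $V$. Suppose that $S$
is irreducible and that the generic fibre of $V\to S$ is finite. Let
$h\in\C(S)[Y]$ be the monic squarefree equation of this fibre. Thus $h$ is the
generically squarefree greatest common divisor of any system of equations of
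$V$.

We call $\Phi$ an \emph{elimination problem}, with \emph{solution} $h$, if the
coefficients of $h$ extend continuously to $S$. The extensions are
constructible, and each \emph{instance} $s\in S$ determines a polynomial
$h(s)\in\C[Y]$. In \cite[Section 5.2]{CGHMP} this continuity is expressed by
means of places. Both formulations say that a rational function is regular on
$\widetilde S$ and constant on the fibres of $\nu$ (compare
\cite[Section 2.3]{HKR12}). If there are no bound variables, we call $\Phi$ a
\emph{gcd problem}. Such a problem is an input for task (3).

The problem has \emph{size} at most $L$ if it has at most $L$ indeterminates
and at most $L$ equations, and if the $B_i$ are evaluated together by a
division--free circuit with at most $L$ nonscalar multiplications. Here only
$\Q$--linear operations are free. Its \emph{length} is the total number of
indeterminates, equations and arithmetic operations of all kinds, in a
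division--free circuit with constants $0,1$.

\begin{definition}\label{algorithm}
An algorithm of type $(\kappa,b)$ and size $m$ for $h$ consists of a partition
of $S$ into at most $\kappa$ locally closed sets, called cases, and of a
binary tree of depth at most $b$ for each case $\Sigma$.
\begin{itemize}
\item An inner node carries a constructible function $f:\Sigma\to\C$. An
instance $s\in\Sigma$ branches according to whether $f(s)=0$.
\item A leaf carries a constructible map $\theta:\Sigma\to\A^m$ and a
polynomial map $\omega$ from $\A^m$ to a finite dimensional space of
polynomials.
\end{itemize}
Each $f$ and each $\theta$ must be continuous at all instances which reach its
node, and $\omega(\theta(s))=h(s)$ must hold whenever $s$ reaches the leaf.
\end{definition}

We think of $\theta(s)$ as the output code and of $\omega$ as its decoding.
There is no bound on the degrees of $f,\theta,\omega$ or on the cost of
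evaluating them. The continuity requirement allows all divisions by nonzero
values, as well as limit processes within a case. Hence every algebraic
computation tree which computes an output code with at most $b$ equality tests
on each path has type $(1,b)$. A tree with $\kappa$ leaves which starts new
limit processes inside the set reached after each test has type $(\kappa,0)$.
The algorithms of \cite[Section 5.2]{CGHMP} have type $(1,0)$.

For $L\ge2$ let $\mE_{\kappa,b}(L)$ be the least $m$ such that every
elimination problem of size at most $L$ has an algorithm of type $(\kappa,b)$
and size $m$. Define $\mG_{\kappa,b}(L)$ in the same way with gcd problems.
Clearly $1\le\mG_{\kappa,b}(L)\le\mE_{\kappa,b}(L)$.

\section{Local obstructions to short encodings.}\label{local}

\subsection{From algorithms to germs.}

Let $C$ be an irreducible closed subvariety of an affine space which contains
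the origin. Let $P$ be a continuous constructible map from $C$ to a finite
dimensional space of polynomials.

\begin{definition}\label{mb}
We denote by $m_b(P)$ the least $m$ with the following property. There are
$f_1,\dots,f_b,\theta_1,\dots,\theta_m\in\C(C)$, regular and zero at all
points of $\nu^{-1}(0)$, and a polynomial map $\omega$, such that
$P\circ\nu=\omega\circ\theta$ holds on $\{f_1=\dots=f_b=0\}$ in a
neighbourhood of $\nu^{-1}(0)$.
\end{definition}

\begin{proposition}\label{reduction}
Let $h$ be a map from $S:=C^\kappa$ to a finite dimensional space of
polynomials. Suppose that for each $j$ the polynomial $P(s_j)$ is an affine
linear function of $h(s_1,\dots,s_\kappa)$. Then every algorithm of type
$(\kappa,b)$ for $h$ has size at least $m_b(P)$.
\end{proposition}

\begin{proof}
For $0\le j\le\kappa$ let $Z_j:=C^j\times\{0\}^{\kappa-j}$. Each $Z_j$ is
irreducible, so some case contains a dense open subset of it. One case
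$\Sigma$ does so for two indices $i<j$. As $\Sigma$ is locally closed,
$\Sigma\cap Z_j$ is open in $Z_j$. Choose $s^0\in\Sigma\cap Z_i$. It has the
form $(s',0,\dots,0)$ with $s'\in C^{j-1}$.

Follow the path of $s^0$ in the tree of $\Sigma$ to a leaf $(\theta,\omega)$.
Restrict $\theta$ and the tests on this path to $\Sigma\cap Z_j$. By Lemma
\ref{regular} they induce rational functions on
$\widetilde Z_j=\widetilde C^j$ which are regular over $s^0$ and take there
their values at $s^0$. Let $\widehat f_1,\dots,\widehat f_b$ be induced by the
tests which vanish at $s^0$, adding zero functions if necessary.

Let $\tilde s$ be a common zero of the $\widehat f_l$ close to
$\nu^{-1}(s^0)$, and let $s:=\nu(\tilde s)$. Then $s\in\Sigma$. If $s$ reaches
a node of our path with test $f$, Lemma \ref{regular} gives
$f(s)=\widehat f(\tilde s)$. This value vanishes exactly when $f(s^0)$ does.
By induction $s$ follows the whole path, and therefore
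$h(s)=\omega(\widehat\theta(\tilde s))$.

Now fix $\tilde s'$ over $s'$ and restrict all functions to
$\{\tilde s'\}\times\widetilde C$. Translate $\theta(s^0)$ to the origin and
compose $\omega$ with the affine linear map which extracts $P(s_j)$. This
gives the data required by Definition \ref{mb}.
\end{proof}

If $P$ takes values of degree less than $M$ in $\C[Y]$, we shall apply
Proposition \ref{reduction} to
\begin{equation}\label{h}
h(s_1,\dots,s_\kappa):=Y^{\kappa M}-1+\sum_{j=1}^\kappa Y^{(j-1)M}P(s_j).
\end{equation}
This polynomial is monic. It is generically squarefree, because its
discriminant is continuous and does not vanish at the origin.

\subsection{Cuspidal maps.}

Let $G(x)$ be a form of degree $D$ in $x=(x_1,\dots,x_n)$ whose coefficients
belong to the target space of $P$.

\begin{definition}\label{cuspidal}
We call $P$ cuspidal with form $G$ if there are a normal irreducible affine
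variety $N$ and a dominant morphism $\phi:N\times\A^n\to C$ such that:
\begin{itemize}
\item[$(i)$] $\C[N]=\bigoplus_{t\ge0}R_t$ is a graded $\C$--algebra, generated
by an element $w\in R_D$ and further homogeneous elements
$\lambda_1,\lambda_2,\dots$ of positive degree;
\item[$(ii)$] there is a holomorphic arc $\gamma(\tau)$ in $N$ with
$w(\gamma(\tau))=\tau$ and $(\lambda_i\circ\gamma)'(0)=0$ for all $i$;
\item[$(iii)$] the components of $\phi$ belong to
$\bigoplus_{t\ge1}R_t\otimes\C[x]_t$;
\item[$(iv)$] $P\circ\phi=w\,G(x)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{secant}
Let $P$ be cuspidal with form $G$ and let $n>2b$. Then there is an irreducible
closed cone $K\subset\A^n$ with
$$\dim K\ge n-2b\qquad\text{and}\qquad
m_b(P)\ge\dim\operatorname{span}G(K).$$
\end{proposition}

\begin{proof}
Since $N\times\A^n$ is normal, $\phi$ lifts to a morphism
$\widetilde\phi:N\times\A^n\to\widetilde C$. Let $\C^*$ act with weight $t$ on
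$R_t$ and with weight $-1$ on each $x_i$. By $(iii)$, every element of $\C(C)$
pulls back to an invariant function. Thus every $\psi\in\C[\widetilde C]$
satisfies
$$\psi\circ\widetilde\phi=\sum_\alpha\psi_\alpha x^\alpha,
\qquad\psi_\alpha\in R_{|\alpha|}.$$
In particular $\widetilde\phi$ maps $N\times\{0\}$ to a single point
$o\in\nu^{-1}(0)$. For $|\alpha|<D$, the element $\psi_\alpha$ is a polynomial
in the $\lambda_i$ alone. Writing
$\psi(\tau,x):=\psi(\widetilde\phi(\gamma(\tau),x))$, we deduce from $(ii)$
that
\begin{equation}\label{order}
\psi(\tau,0)=\psi(o),\qquad\partial_\tau\psi(0,x)=O(|x|^D).
\end{equation}
By the quotient rule, (\ref{order}) holds for every $\psi$ which is regular
at $o$.

Let $f_1,\dots,f_b,\theta,\omega$ be as in Definition \ref{mb}, with
$m=m_b(P)$. At the origin of $\C\times\C^n$ consider the analytic germ
$$f_l(\tau,x)=f_l(-\tau,x)=0,\qquad1\le l\le b.$$
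By (\ref{order}) it contains the $\tau$--axis. Let $Z$ be an irreducible
component containing this axis. Then $\dim Z\ge n+1-2b$. The germ
$Z^0:=Z\cap\{\tau=0\}$ is nowhere dense in $Z$ and has dimension at least
$n-2b$.

By $(iv)$, on $Z$ we have $\omega(\theta(\pm\tau,x))=\pm\tau G(x)$ for both
signs. Hence the holomorphic map
$$G(x)-\frac{\omega(\theta(\tau,x))-\omega(\theta(-\tau,x))}{2\tau}$$
vanishes on $Z\setminus Z^0$, and by continuity on $Z$. Putting $\tau=0$ we
obtain
\begin{equation}\label{chain}
G(x)-\omega'(\theta(0,x))\,\partial_\tau\theta(0,x)=0\qquad\text{on }Z^0.
\end{equation}
Let $\ell$ be a linear form which vanishes on the image of $\omega'(0)$. We
have $\theta(0,x)=O(|x|)$. So, by (\ref{order}), applying $\ell$ to the left
side of (\ref{chain}) gives $\ell(G(x))+O(|x|^{D+1})$. Therefore $\ell\circ G$
vanishes on the tangent cone of $Z^0$. Let $K$ be a component of maximal
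dimension of this cone. Then $G(K)$ is contained in the image of $\omega'(0)$,
whose dimension is at most $m$.
\end{proof}

The dimension of $\operatorname{span}G(K)$ equals the dimension of the space
of functions on $K$ spanned by the scalar components of $G$. Since $\dim K$ of
the coordinates are algebraically independent on $K$, we also have
\begin{equation}\label{hilbert}
\dim\operatorname{span}\{x^\alpha|_K:|\alpha|=d\}\ge\binom{d+\dim K-1}{d}.
\end{equation}

\subsection{An easy form with a large span.}

Let $a,e\ge1$ and $n\ge a+1$ be integers. Put $E:=2^e$ and $M_0:=2E^a$. For
indeterminates $v=(v_1,\dots,v_n)$ and $T$ define
$$u_i(v,T):=\sum_{j=1}^nj^iv_jT^j\quad(0\le i\le a),\qquad
g(v,T,Y):=\Big(\prod_{i=1}^a\big(u_0+u_iY^{E^{i-1}}\big)\Big)^E.$$
The linear forms $u_i$ are a Wronskian variant of the rank preserving maps of
\cite{GR} and \cite{FS}. The polynomial $g$ is a form of degree $aE$ in $v$.
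It satisfies $\deg_Tg\le naE$ and $\deg_Yg=E+\dots+E^a<M_0$.

\begin{lemma}\label{span}
Let $K\subset\A^n$ be irreducible and closed, with $\dim K\ge a+1$. For all
but finitely many $t\in\C$ and every dense subset $K'$ of $K$, the polynomials
$g(v,t,Y)$, $v\in K'$, span a space of dimension at least $2^{ae}$.
\end{lemma}

\begin{proof}
At a smooth point of $K$ choose tangent vectors $v^{(0)},\dots,v^{(a)}$ whose
first nonzero entries equal 1 and occur in positions $j_0<\dots<j_a$. The
lowest term of $\det\big(u_i(v^{(l)},T)\big)_{i,l}$ is
$\det(j_l^{\,i})_{i,l}\,T^{j_0+\dots+j_a}$, which is nonzero. Hence for all
but finitely many $t$ the map $(u_0,\dots,u_a):K\to\A^{a+1}$ is dominant.

For such $t$, our span contains all coefficients of $g$, considered as a
polynomial in independent variables $u_0,\dots,u_a$. These are nonzero
multiples of the monomials $Y^{\sum\alpha_iE^{i-1}}$ with $0\le\alpha_i\le E$.
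Among these monomials are $1,Y,\dots,Y^{E^a-1}$.
\end{proof}

We shall substitute $T=Y^{M_0}$. This substitution is injective on polynomials
of degree less than $M_0$ in $Y$, so it preserves the dimensions of our spans.
The powers $Y,Y^2,Y^4,\dots,Y^{M_0}$ cost $ae+1$ multiplications. Once they
are known, $g(v,Y^{M_0},Y)$ can be evaluated with $O(n+e)$ nonscalar
multiplications and $O(an+e)$ operations in all.

\section{Two paradigmatic parameter varieties.}\label{paradigms}

\subsection{First paradigm.}\label{first}

Our first variety works for every form, but its short description uses bound
variables. Let $G(x)$ be a form of degree $D\ge2$. Put
$Q:=\rho^{2D-1}-\mu^{2D-1}$ and let $N\subset\A^4$ be defined, in the
coordinates $\lambda,\mu,\rho,w$, by
\begin{equation}\label{N1}
w^2=\lambda Q,\qquad w\lambda^D=\mu Q,\qquad w\mu=\lambda^{D+1}.
\end{equation}
Let $C\subset\A^{3n}$ be the closure of the image of the map $\phi$ given by
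\begin{equation}\label{phi1}
p=\lambda x,\qquad q=\mu x,\qquad z=\rho x.
\end{equation}
The equations (\ref{N1}) and (\ref{phi1}) cost $O(n+\log D)$ operations.

\begin{lemma}\label{lemmafirst}
There is a cuspidal map $P$ on $C$ with form $G$, and $P\circ\phi=wG(x)$.
\end{lemma}

\begin{proof}
The equations (\ref{N1}) are homogeneous for the weights $1,1,1,D$, and they
are the maximal minors of
$$\begin{pmatrix}w&\lambda&\mu\\Q&w&\lambda^D\end{pmatrix}.$$
They imply $\lambda^{2D+1}=\mu^2Q$, so the scheme $N$ is finite over the
$(\mu,\rho)$--plane. It has therefore the expected codimension two, and is a
Cohen--Macaulay surface \cite[Theorem 18.18]{Eisenbud}.

Where $\mu\ne0$, the scheme $N$ is isomorphic to the hypersurface
$\lambda^{2D+1}=\mu^2Q$. A singular point of this hypersurface with $\mu\ne0$
would have $\lambda=\rho=0$, which contradicts the equation. The other points
of $N$ are $(0,0,\rho,0)$. For $\rho\ne0$, the differentials of the first two
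equations at such a point are nonzero multiples of $d\lambda$ and $d\mu$. Thus
$N$ is smooth there, with local coordinates $w,\rho$. By Serre's criterion $N$
is normal. The grading shows that it is connected, and hence irreducible.

The arc $\rho=1$, $w=\tau$ through $(0,0,1,0)$ satisfies condition $(ii)$ of
Definition \ref{cuspidal}. Conditions $(i)$ and $(iii)$ are clear.

It remains to define $P$. Let $G_*$ be a scalar component of $G$. On
$N\times\A^n$ we have
$$q_i\,wG_*(x)=p_iG_*(p),\qquad
(wG_*(x))^2=\lambda Q\,G_*(x)^2=H(p,q,z)$$
for some polynomial $H$ in the ideal $(p_1,\dots,p_n)$. Indeed, $\lambda Q$
and $G_*^2$ are both forms of degree $2D$. So the quotients $p_iG_*(p)/q_i$
define a regular function on $C\setminus\{q=0\}$ whose square is $H$. The
relations $p_i^{2D+1}=q_i^2(z_i^{2D-1}-q_i^{2D-1})$ show that $p$, and hence
$H$, vanishes on $C\cap\{q=0\}$. Extension by zero therefore gives a
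continuous constructible function on $C$. Its pull--back is $wG_*(x)$.
\end{proof}

\subsection{Second paradigm.}\label{second}

Our second variety has short equations. Let $n\ge2$, $1\le k\le n$, $d\ge1$
and $D:=2d+1$. Let $C$ be the set of all $(p,q,z)\in\A^n\times\A^n\times\A^k$
such that
\begin{equation}\label{C2}
p,q\text{ are linearly dependent},\qquad
z_j^2=q_j^D-p_j^D\quad(1\le j\le k).
\end{equation}
The first condition says that the Wronskian of $\sum p_i\xi^i$ and
$\sum q_i\xi^i$ is zero. It suffices to require this at $\xi=1,\dots,2n$.
Hence $C$ has $O(n)$ equations, which cost $O(n+k\log D)$ nonscalar
multiplications and $O(n^2+k\log D)$ operations in all.

Let $F$ be a form of degree $d$ in $n$ variables with coefficients in $\Q[Y]$,
and let $T$ be a power of $Y$. Write $x^2:=(x_1^2,\dots,x_n^2)$.

\begin{lemma}\label{lemmasecond}
The variety $C$ is irreducible, and
\begin{equation}\label{P2}
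P:=F(p)\sum_{j=1}^kT^j\frac{z_j}{p_j^d}
\end{equation}
extends to a cuspidal map on $C$ with form
$G(x)=F(x^2)\sum_{j=1}^kT^jx_j$.
\end{lemma}

\begin{proof}
Let $N$ be the surface $w^2=\mu^D-\lambda^D$, where $\lambda,\mu,w$ have the
weights $2,2,D$. It is a connected hypersurface whose only singular point is
the origin, so it is normal and irreducible. Take the arc $\lambda=1$,
$\mu=(1+\tau^2)^{1/D}$, $w=\tau$, and define $\phi$ by
$$p=\lambda x^2,\qquad q=\mu x^2,\qquad z_j=wx_j^D.$$
This map is onto $C$. Indeed, given a point of $C$, we can solve the first two
equations for $\lambda,\mu,x$ and then choose $w$. We find $z_j=\pm wx_j^D$,
and since $D$ is odd we may correct the sign by changing that of $x_j$. So $C$
is irreducible and conditions $(i)$--$(iii)$ hold.

The functions $z_jF(p)/p_j^d$ and $z_jF(q)/q_j^d$ both pull back to
$wx_jF(x^2)$. Thus they define a regular map on $C\setminus\{p_j=q_j=0\}$. For
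each scalar component $F_*$ of $F$, the square of the corresponding component
of this map is
\begin{equation}\label{square}
q_jF_*(q)^2-p_jF_*(p)^2.
\end{equation}
Hence extension by zero is continuous, and $(iv)$ follows.
\end{proof}

\section{The complexity of elimination with branchings.}\label{complexity}

\subsection{Upper bounds and the branching threshold.}

\begin{proposition}\label{upper}
Consider an elimination problem of size at most $L$ with parameter variety
$S\subset\A^r$.
\begin{itemize}
\item[$(i)$] It has an algorithm of type $(1,0)$ and size $2^L$.
\item[$(ii)$] If $\kappa(b+1)>\dim S$, it has an algorithm of type
$(\kappa,b)$ and size $r+1$.
\end{itemize}
In particular $\mE_{\kappa,b}(L)\le L$ whenever $\kappa(b+1)\ge L$.
\end{proposition}

\begin{proof}
Introduce a new variable for each nonscalar multiplication. For fixed $s$ the
system then consists of at most $L$ quadratic equations and some linear ones.
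By the B\'ezout inequality \cite{Heintz} its solution set has degree at most
$2^L$, and so does the closure of any linear projection of this set. Thus
$\deg h\le2^L$, and the coefficients of $h$ form the code required in $(i)$.

For $(ii)$ put $Z_0:=S$. Given a closed set $Z_i\subset S$, the constructible
map $h|_{Z_i}$ is regular on a dense open subset. Choose a polynomial $f_i$,
vanishing identically on no component of $Z_i$, such that $h|_{Z_i}$ is
regular where $f_i\ne0$. Put $Z_{i+1}:=Z_i\cap\{f_i=0\}$. Then $Z_i$ is empty
for $i>\dim S$, and on $Z_i\setminus Z_{i+1}$ the map $h$ is a polynomial
function of the code $(s,1/f_i(s))$. Take as cases the sets
$Z_{l(b+1)}\setminus Z_{(l+1)(b+1)}$ for $0\le l<\kappa$. Each consists of
$b+1$ consecutive strata, which are distinguished by testing $b$ of the $f_i$
in order.
\end{proof}

The condition in $(ii)$ cannot be weakened. To see this we use a plane
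projection of the curve of \cite[Section 4.1]{CGHMP}.

\begin{theorem}\label{threshold}
For all $\kappa,e\ge1$ and $b\ge0$ there is a gcd problem of length
$O(\kappa(b+1)e)$, with $\dim S=\kappa(b+1)$, for which every algorithm of
type $(\kappa,b)$ has size at least $2^e-b$.
\end{theorem}

\begin{proof}
Let $d:=2^e$ and let $\Gamma$ be the curve $q^d=p^d(p+1)$. Its normalization
is $t\mapsto(t^d-1,\,t(t^d-1))$. This map sends the $d$--th roots of unity to
the origin and is injective elsewhere. Hence
$$P_0:=(p+qY)^d/p^{d-1}=(t^d-1)(1+tY)^d$$
is continuous on $\Gamma$. Put $C:=\Gamma^{b+1}$ and
$P(c_0,\dots,c_b):=\sum_jY^{2dj}P_0(c_j)$. Let $h$ be given by (\ref{h}) with
$M:=2d(b+1)$. The equations of $C^\kappa$, together with $h$ multiplied by the
product of its denominators, form a gcd problem of the stated length with
solution $h$. By Proposition \ref{reduction} it suffices to show
$m_b(P)\ge d-b$.

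Let $f_l,\theta,\omega$ be as in Definition \ref{mb}, and let $I$ be the image
of $\omega'(0)$. Let $\zeta=(\zeta_0,\dots,\zeta_b)$ be any tuple of $d$--th
roots of unity. The germ $\{f_1=\dots=f_b=0\}$ at
$\zeta\in\widetilde C=\A^{b+1}$ has positive dimension. Choose $\xi\ne0$ in
its tangent cone. The linear part of $P\circ\nu-\omega\circ\theta$ vanishes at
$\xi$, so $(P\circ\nu)'(\zeta)\,\xi\in I$. This means that the $b+1$
polynomials
$$Y^{2dj}(1+\zeta_jY)^d,\qquad0\le j\le b,$$
are linearly dependent modulo $I$. On the other hand, for fixed $j$ the $d$
choices of $\zeta_j$ give linearly independent polynomials. If $\dim I+b<d$,
we could therefore choose $\zeta_0,\dots,\zeta_b$ one after the other so as to
keep the polynomials independent modulo $I$. Hence $\dim I\ge d-b$.
\end{proof}

\subsection{The hardness of parametric greatest common divisors.}

\begin{theorem}\label{gcd}
\begin{itemize}
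\item[$(i)$] There is an absolute constant $c$ such that
$$\mG_{\kappa,b}(L)\ge2^{L-c\kappa(\sqrt{(b+1)L}+b\log L)}.$$
In particular $2^{L-c\sqrt L}\le\mG_{1,0}(L)\le2^L$.
\item[$(ii)$] If $b=b(L)=o(L)$, then $\mG_{1,b}(L)$ grows faster than every
polynomial in $L$.
\end{itemize}
\end{theorem}

\begin{proof}
We use the second paradigm with $k:=2b+1$. Given $F$ and $T$, let $M$ be the
least power of two exceeding $\deg_YG$, and define $h$ by (\ref{h}) and
(\ref{P2}). Let $\Delta$ be the product of the $\kappa k$ denominators
$p_j^d$. The equations of $C^\kappa$ and the polynomial $\Delta h$ form a gcd
problem with solution $h$. By Propositions \ref{reduction} and \ref{secant},
every algorithm of type $(\kappa,b)$ for it has size
$$m\ge\dim\operatorname{span}G(K),$$
where $K$ is an irreducible cone of dimension at least $n-2b$. Since
$n-2b>n-k$, one of $x_1,\dots,x_k$ does not vanish identically on $K$. The
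image $K_2$ of $K$ under the finite map $x\mapsto x^2$ is closed and
irreducible, and $\dim K_2=\dim K$.

$(i)$ Take $n:=a+1+2b$, $d:=aE$, $T:=Y^{M_0}$ and $F(v):=g(v,T,Y)$. For all
but finitely many $t$, the linear form $\sum_{j\le k}t^jx_j$ is nonzero on a
dense subset of $K$. Regard $T$ as an indeterminate, specialize it to $t$ and
apply Lemma \ref{span} to $K_2$. This gives $m\ge2^{ae}$.

The repeated squares of $Y$ cost $\log M=ae+O(e+\log n)$ multiplications. For
each of the $\kappa$ factors, the equations, $F(p)$ and the powers $p_j^d$
cost $O(n+k\log D)$. Adding the fractions, with numerators and denominators
kept apart, costs $O(\kappa k)$. So the problem has size at most
$$ae+O\big(\kappa\,(a+(b+1)(e+\log a))\big).$$
We may assume that the exponent in $(i)$ is positive, and hence $b<L$. Put
$a:=\lceil\sqrt{(b+1)L}\,\rceil$. For $e\le L/a$ the error term is at most
$R:=c_0\kappa(\sqrt{(b+1)L}+b\log L)$, with $c_0$ absolute. Take
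$e:=\lfloor(L-R)/a\rfloor$ and $c:=c_0+2$. Then $e\ge1$, the size is at most
$L$, and $ae\ge L-R-a$. This proves $(i)$.

$(ii)$ Fix $e\ge1$ and take $\kappa=1$, $d:=2^e$ and
$$F(v):=\Big(\sum_{i=1}^nv_iY^{(2d)^{i-1}}\Big)^d,\qquad T:=Y^{(2d)^n}.$$
Up to nonzero constants, the nonzero coefficients of $G$ with respect to $Y$
are the monomials $x_jx^{2\alpha}$ with $j\le k$ and $|\alpha|=d$. By
(\ref{hilbert}), applied to $K_2$, we get $m\ge\binom{d+n-2b-1}{d}$. The
problem has size at most $c_1ne$, with $c_1$ absolute. Choose
$n:=\lfloor L/(c_1e)\rfloor$. For large $L$ we have $n-2b\ge n/2$, and so
$m=\Omega(L^d)$. Since $d$ may be arbitrarily large, $(ii)$ follows.
\end{proof}

\begin{remark}
For $\kappa=1$ and $b=0$, the bound $(i)$ holds already for the greatest
common divisor of two monic polynomials over $C$. Write $h=h_0+P$ with
$h_0:=Y^M-1$. As in (\ref{square}), we have on $C$
$$B:=h_0^2-T^2\big(q_1F(q)^2-p_1F(p)^2\big)=h\,(h_0-P).$$
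The polynomials $B$ and $B+\Delta h$ are monic, their greatest common divisor
over $\C(C)$ is $h$, and they cost $O(a+e)$ additional multiplications.
\end{remark}

\subsection{Several free variables.}

In this subsection we replace $Y$ by a tuple $(Y_0,\dots,Y_n)$ of free
variables. We require the generic fibre of $V\to S$ to be a hypersurface whose
squarefree equation $h$ is monic in $Y_0$. All other definitions are
unchanged. Powers of linear forms, which we use below, served a similar
purpose for interpolation in \cite{GHMS} and \cite{Quiz}.

\begin{theorem}\label{several}
Every such problem of size at most $L$ has an algorithm of type $(1,0)$ and
size $(2^L+1)^L$. Conversely, there is a constant $c>0$ with the following
property. For every large $L$ there is a problem of length at most $L$ for
which all algorithms of type $(1,b)$ with $b\le cL$ have size at least
$2^{cL^2}$.
\end{theorem}

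\begin{proof}
As in Proposition \ref{upper} we have $\deg h\le2^L$. Since there are at most
$L$ variables, the dense encoding gives the first assertion.

For the second, use the first paradigm with $D:=2^n$ and
$G(x):=(x_1Y_1+\dots+x_nY_n)^D$. Take the equations (\ref{N1}), (\ref{phi1})
and $Y_0+wG(x)=0$, with $\lambda,\mu,\rho,w,x$ bound. This problem has length
$O(n)$ and solution $Y_0+P$. The coefficients of $G$ are nonzero multiples of
all the monomials $x^\alpha$ of degree $D$. Let $b\le n/4$ and
$s:=\lceil n/2\rceil$. By Propositions \ref{reduction} and \ref{secant} and by
(\ref{hilbert}), the size of an algorithm is at least
$$\binom{D+s-1}{s-1}\ge(2^n/n)^{s-1}=2^{\Omega(n^2)}.$$
It remains to choose $n$ proportional to $L$.
\end{proof}

\subsection{The exponent of universal elimination.}

Let $a,e,\kappa\ge1$ and $b\ge0$. We use the first paradigm with
$$n:=a+1+2b,\qquad D:=aE,\qquad G(x):=g(x,Y^{M_0},Y).$$
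Let $M$ be the least power of two exceeding $\deg_YG$. Take $\kappa$ copies of
the equations (\ref{N1}) and (\ref{phi1}) in disjoint sets of indeterminates,
and add the equation
$$Y^{\kappa M}-1+\sum_{j=1}^\kappa Y^{(j-1)M}w^{(j)}G(x^{(j)})=0.$$
Let $\Phi$ be the formula obtained by quantifying all copies of
$\lambda,\mu,\rho,w,x$. By Lemma \ref{lemmafirst}, it is an elimination
problem with parameter variety $C^\kappa$ and solution (\ref{h}).

Propositions \ref{reduction} and \ref{secant} bound the size $m$ of any
algorithm of type $(\kappa,b)$ for $\Phi$ from below by
$\dim\operatorname{span}G(K)$, where $\dim K\ge a+1$. Lemma \ref{span} then
gives
\begin{equation}\label{bound}
m\ge2^{ae}.
\end{equation}
The repeated squares of $Y$ are computed only once, at a cost of
$\log M=ae+O(e+\log n)$. Adding the cost of the $\kappa$ copies, we find an
absolute constant $c_0$ with
\begin{align}
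\text{size of }\Phi&\le ae+c_0\kappa\,(a+b+e),\label{size}\\
\text{length of }\Phi&\le ae+c_0\kappa\,(a^2+ab+e).\label{length}
\end{align}
These estimates lead to our main result.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that for all $L\ge2$, $\kappa\ge1$ and
$b\ge0$,
$$2^{L-c\kappa(\sqrt L+b)}\le\mE_{\kappa,b}(L)\le2^L.$$
Moreover, $\mE_{\kappa,0}(L)$ grows faster than every polynomial whenever
$\kappa=o(L/\sqrt{\log L})$.
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{upper}. For the lower bound put
$c:=3c_0+2$. We may assume that the exponent is positive. Let
$$a:=\lceil\sqrt L\,\rceil,\qquad
e:=\big\lfloor\big(L-c_0\kappa(3\sqrt L+b)\big)/a\big\rfloor.$$
Then $a\le2\sqrt L$ and $1\le e\le\sqrt L$. By (\ref{size}), the problem
$\Phi$ has size at most $L$. Since $ae\ge L-c\kappa(\sqrt L+b)$, the lower
bound follows from (\ref{bound}).

For the last assertion take
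$a=e=\lfloor\min\{\sqrt{L/2},\,L/(4c_0\kappa)\}\rfloor$. The size is again at
most $L$, and $ae/\log L$ tends to infinity.
\end{proof}

We finally return to the setting of \cite[Theorem 4]{CGHMP}, and measure
inputs by their length.

\begin{corollary}\label{procedures}
Let $\mP$ be a procedure with a holomorphic output data structure and a
monotone time bound $\mT$.
\begin{itemize}
\item[$(i)$] Suppose that $\mP$ accepts formulas given by circuits and
performs tasks (1), (2) and (3). When it starts from a formula of length at
most $L$, allow the algorithm produced in (3) to have type $(1,b)$, where
$b<L$. Then
$$\mT^3(L)\ge2^{L-O(L^{2/3}+\sqrt{bL})}.$$
\item[$(ii)$] Suppose only that $\mP$ performs task (3) on polynomials given
by circuits. Then $\mT(L)\ge2^{L-O(L^{2/3})}$.
\end{itemize}
\end{corollary}

\begin{proof}
Applied to $\Phi$, steps (1) and (2) produce equations of $V$. Step (3) then
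produces an algorithm for $h$. If $\Phi$ has length at most $L$, this
algorithm has size at most $\mT^3(L)$. In (\ref{length}) take $\kappa=1$ and
$a:=\lceil\min\{L^{1/3},\sqrt{L/(b+1)}\}\rceil$. For $e\le L/a$ the error term
is $O(L^{2/3}+\sqrt{bL})$. Choose $e$ as large as the length $L$ permits. Then
$ae\ge L-O(L^{2/3}+\sqrt{bL})$, and (\ref{bound}) gives $(i)$. (If no $e\ge1$
is permitted, the assertion is trivial.)

For $(ii)$ use the gcd problem of Theorem \ref{gcd}$(i)$ with $\kappa=1$ and
$b=0$. By the operation counts of Sections \ref{local} and \ref{second} its
length is $ae+O(a^2+e)$, and the same choice of $a$ and $e$ applies.
\end{proof}

Introducing a bound variable for each gate turns $\Phi$ into an equivalent
formula with $O(L)$ monomials of degree at most two. So $(i)$ also covers
sparse inputs, with a constant factor lost in the exponent.

\section{Conclusions.}

In the model of \cite{CGHMP}, the dense encoding has the optimal worst case
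exponent, and the parametric greatest common divisor is enough to force this.
The hypothesis that there are no branchings can be relaxed to $o(L)$ tests per
instance without affecting the exponent of elimination. It cannot be dropped:
by Proposition \ref{upper}, no argument which only counts the coordinates of
an output code can exclude procedures with $L$ tests.

Three quantitative questions remain open. We have not shown that the error
term $\sqrt L$ is necessary. For gcd problems we obtain the exponent $L-o(L)$
only when $b=o(L/\log L)$. For algorithms of type $(\kappa,0)$, we locate the
transition to polynomial size only between $\kappa=L/\sqrt{\log L}$ and
$\kappa=L$.

Our results do not bound the time needed to decide whether a system is
solvable by an unrestricted algorithm. That question is of a different nature,
since the intractability of Hilbert's Nullstellensatz would imply the
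algebraic hardness of the permanent \cite{Burgisser}.

\end{document}
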